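\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp restricted testing]{Sharp restricted testing for positive operators and the Hilbert transform}
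\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma>1$ and $1<p<\infty$. We prove that the two weight $L^p$ inequality for the Hardy--Littlewood maximal function on $\R^n$ is characterized by the $A_p$ condition, together with testing on the cubes $Q$ that satisfy
\[
\sigma(\Gamma Q)\le D\,\sigma(Q),
\]
\emph{if and only if} $D\ge\Gamma^n$. We also prove a restricted testing theorem for the Hilbert transform on $L^2$, for arbitrary pairs of Radon measures, with the sharp range $D\ge\Gamma$. For the fractional integral $I_\alpha$ from $L^p$ to $L^q$, every $D>1$ is admissible when $p<q$. When $p=q$, every $D>\Gamma^{n-\alpha}$ is admissible, and this range is sharp for integer $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A testing theorem reduces a weighted norm inequality to its special case for indicators of cubes. The model is Sawyer's theorem \cite{Saw1}, by which the Hardy--Littlewood maximal function satisfies
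\[
\int_{\R^n}M(f\sigma)^p\,d\omega\le C\int_{\R^n}|f|^p\,d\sigma\qquad\text{for all }f\in L^p(\sigma)
\]
exactly when
\[
\int_QM(\one_Q\sigma)^p\,d\omega\le C'\sigma(Q)\qquad\text{for all cubes }Q.
\]
For a linear operator the adjoint has to be tested as well. Sawyer \cite{Saw2} proved such a theorem for fractional integrals. For the Hilbert transform on $L^2$, where a Muckenhoupt condition with tails also enters, it is due to Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr}, Lacey \cite{Lac} and Hyt\"onen \cite{Hyt}.

\begin{description}
\item[Point of departure] Hyt\"onen, Li and Sawyer \cite{HyLiSa} (see also \cite{LiSa}) showed that many of these tests can be omitted. For $p=2$, and in the presence of the Muckenhoupt condition, the maximal function and the fractional integrals need only be tested on cubes with $\sigma(\Gamma Q)\le D\sigma(Q)$. Here $\Gamma>1$ is arbitrary, and $D$ is a large constant produced by an absorption argument. Chen and Lacey \cite{ChLa} treated the maximal function for all $p$, testing on the larger family of cubes that have some doubling parent, with $D=2^{n(p+1)/(p-1)}$ for $\Gamma=2$. They also sketched a version for fractional integrals with $p\le q$ and some $D$.
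\end{description}

The first question below is raised in \cite[Section 3]{ChLa}. The second is part of \cite[Problem 1]{HyLiSa}, and a positive answer is anticipated in \cite{ChLa}.

\begin{problem}
What is the least admissible doubling constant $D$? Does restricted testing characterize the two weight inequality for the Hilbert transform?
\end{problem}

We need some notation. A \emph{weight} is a locally finite positive Borel measure. A \emph{cube} is a set $Q=Q(z,r)=z+[-r/2,r/2)^n$. Its side length is $\ell(Q)=r$, and $\Gamma Q=Q(z,\Gamma r)$. As in \cite{HyLiSa}, $\cP^n$ is the family of cubes whose side length is an integer power of $2$, and $Q$ is \emph{$D$-$\Gamma$-doubling} for $\sigma$ if $\sigma(\Gamma Q)\le D\sigma(Q)$. Put
\[
M_\alpha\nu(x)=\sup_{Q\ni x}\frac{|\nu|(Q)}{\ell(Q)^{n-\alpha}}\quad(0\le\alpha<n),\qquad
I_\alpha\nu(x)=\int\frac{d\nu(y)}{|x-y|^{n-\alpha}}\quad(0<\alpha<n),
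\]
and $M=M_0$. Let $1<p\le q<\infty$. We write $\fN_T(\sigma,\omega)$ for the norm of $f\mapsto T(f\sigma)$ from $L^p(\sigma)$ to $L^q(\omega)$, and $\fT_T^D(\Gamma)(\sigma,\omega)$ for the least constant $\fT$ such that
\begin{equation}\label{eq:test}
\|\one_QT(\one_Q\sigma)\|_{L^q(\omega)}\le\fT\,\sigma(Q)^{1/p}\qquad\text{for all }Q\in\cP^n\text{ with }\sigma(\Gamma Q)\le D\sigma(Q).
\end{equation}
When the pair is written in the order $(\omega,\sigma)$, the exponents $(p,q)$ are replaced by $(q',p')$. The Muckenhoupt constants are
\[
\fA^\alpha_{p,q}(\sigma,\omega)=\sup_Q\frac{\sigma(Q)^{1/p'}\omega(Q)^{1/q}}{\ell(Q)^{n-\alpha}},\qquad \fA_p=\fA^0_{p,p},
\]
so that $\fA_2$ is the square root of the usual $A_2$ constant. For the maximal function the answer is complete.

\begin{theorem}\label{thm:M}
Let $1<p=q<\infty$ and $\Gamma,D>1$.
\begin{enumerate}
\item[(i)] If $D\ge\Gamma^n$, then for all weights $\sigma,\omega$ on $\R^n$,
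\[
\fN_M(\sigma,\omega)\approx\fT^D_M(\Gamma)(\sigma,\omega)+\fA_p(\sigma,\omega),
\]
with constants depending only on $n$, $p$ and $\Gamma$.
\item[(ii)] If $D<\Gamma^n$, there are weights with $\fA_p(\sigma,\omega)<\infty$ and $\fN_M(\sigma,\omega)=\infty$ such that no cube, of any side length, is $D$-$\Gamma$-doubling for $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ChLa} one tests on every $Q$ that lies in some cube $P$ with $\ell(P)\ge\Gamma\ell(Q)$ and $\sigma(P)\le D\sigma(Q)$. This includes the cubes in \eqref{eq:test}, and the measure $\sigma$ in (ii) has no such cubes either. Hence $\Gamma^n$ is also the optimal constant in the theorem of Chen and Lacey. It does not depend on $p$, and it tends to $1$ as $\Gamma\downarrow1$, as they suspected. For $p=\Gamma=2$ it equals $2^n$, which is smaller than the order $2^{2n}$ suggested in \cite{ChLa} on the basis of power weights.
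\end{remark}

For the Hilbert transform we take $n=1$ and $p=q=2$. The constants $\fN_H$ and $\fT_H^D(\Gamma)$ are the suprema over $\delta>0$ of the corresponding constants for
\[
H_\delta\nu(x)=\int_{|x-y|>\delta}\frac{d\nu(y)}{x-y}.
\]
We use the Muckenhoupt constant of \cite{Hyt}, which allows common point masses:
\[
\cA(\sigma,\omega)^2=\sup_I\Big(\sigma(I)\int_{I^c}\frac{d\omega(x)}{(x-c_I)^2}+\omega(I)\int_{I^c}\frac{d\sigma(x)}{(x-c_I)^2}\Big).
\]
Here $I$ runs over all bounded intervals of positive length, and $c_I$ is the centre of $I$.

\begin{theorem}\label{thm:H}
Let $\Gamma,D>1$.
\begin{enumerate}
\item[(i)] If $D\ge\Gamma$, then for all weights $\sigma,\omega$ on $\R$,
\[
\fN_H(\sigma,\omega)\approx\fT^D_H(\Gamma)(\sigma,\omega)+\fT^D_H(\Gamma)(\omega,\sigma)+\cA(\sigma,\omega),
\]
with constants depending only on $\Gamma$.
\item[(ii)] If $D<\Gamma$, there are weights with $\cA(\sigma,\omega)<\infty$ and $\fN_H(\sigma,\omega)=\infty$ such that no interval is $D$-$\Gamma$-doubling for either of them.
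\end{enumerate}
\end{theorem}

In the fractional case the threshold is lower. Let $\widetilde\fT$ be defined as in \eqref{eq:test}, but with the side lengths taken in $\Gamma^{\Z}$ instead of $2^{\Z}$.

\begin{theorem}\label{thm:frac}
Let $1<p\le q<\infty$ and $\Gamma,D>1$. The constants below depend only on $n,\alpha,p,q,\Gamma,D$.
\begin{enumerate}
\item[(i)] If $p<q$, or if $p=q$ and $D\ge\Gamma^{n-\alpha}$, then for all weights
\[
\fN_{M_\alpha}(\sigma,\omega)\approx\widetilde\fT^D_{M_\alpha}(\Gamma)(\sigma,\omega)+\fA^\alpha_{p,q}(\sigma,\omega).
\]
\item[(ii)] If $p<q$, or if $p=q$ and $D>\Gamma^{n-\alpha}$, then for all weights
\[
\fN_{I_\alpha}(\sigma,\omega)\approx\widetilde\fT^D_{I_\alpha}(\Gamma)(\sigma,\omega)+\widetilde\fT^D_{I_\alpha}(\Gamma)(\omega,\sigma)+\fA^\alpha_{p,q}(\sigma,\omega).
\]
\item[(iii)] Let $p=q$. If $\alpha$ is an integer, then \textup{(i)} and \textup{(ii)} fail for all other values of $D$. For every $0<\alpha<n$, \textup{(ii)} fails when $D<c_{n,\alpha}(\Gamma-1)^{n-\alpha}$, where $c_{n,\alpha}>0$. These failures persist if cubes of all side lengths are tested.
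\end{enumerate}
\end{theorem}

To test only on $\cP^n$, apply Theorem \ref{thm:frac} with $\Gamma$ increased to a power of $2$. For $p=q$ and noninteger $\alpha$ we do not determine the exact threshold; for $I_\alpha$ we locate it up to a factor that stays bounded as $\Gamma\to\infty$. We do not treat square functions, or singular integrals in higher dimensions.

As in \cite{HyLiSa}, the proofs have two steps. For $K\ge1$, let $\fE_T(K)(\sigma,\omega)$ be the least constant $\fE$ in the \emph{enlarged testing} condition
\[
\|\one_WT(\one_W\sigma)\|_{L^q(\omega)}\le\fE\,\sigma(KW)^{1/p}\qquad\text{for all }W\in\cP^n.
\]
The first step is the following result. For $M$ and $p=q=2$ it is \cite[Theorem 2]{HyLiSa}.

\begin{theorem}\label{thm:enl}
For $1<p\le q<\infty$ and $K\ge1$,
\begin{align*}
\fN_{M_\alpha}(\sigma,\omega)&\lesssim\fE_{M_\alpha}(K)(\sigma,\omega)+\fA^\alpha_{p,q}(\sigma,\omega),\\
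\fN_{I_\alpha}(\sigma,\omega)&\lesssim\fE_{I_\alpha}(K)(\sigma,\omega)+\fE_{I_\alpha}(K)(\omega,\sigma)+\fA^\alpha_{p,q}(\sigma,\omega).
\end{align*}
\end{theorem}

The second step passes from doubling cubes to enlarged testing, and here we do not absorb the operator norm. Instead we prove a statement about the single measure $\sigma$, Proposition \ref{prop:stop}. It selects $\Gamma^n$-$\Gamma$-doubling cubes of controlled total mass, in such a way that the maximal function of $\sigma$ over the scales above them is Lebesgue integrable. The reason $\Gamma^n$ suffices is that the difference between the averages of a finite measure over $Q(z,r)$ and over $\Gamma Q(z,r)$ has integral zero in $z$, and is positive only where $Q(z,r)$ is doubling. The mass of the doubling cubes therefore controls a Besov norm of $\sigma$.

The lower bounds for $\fN_T$ in our theorems are classical and follow by taking $f=\one_Q$, so we only prove upper bounds.

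\section{Preliminaries}

From now on distances are measured in the $\ell^\infty$ norm, and $s=n-\alpha$. We write $\|\nu\|$ for total variation and $\|\cdot\|_1$ for the norm of $L^1(dx)$.

\subsection{Dyadic grids and good cubes}
We use the familiar shifted grids
\[
\cD^u=\{2^{-k}([0,1)^n+j+(-1)^ku):k\in\Z,\ j\in\Z^n\},\qquad u\in\{0,\tfrac13,\tfrac23\}^n.
\]
Given $K\ge1$, fix an integer $m$ with $2^m>12K$. Call $R\in\cD^u$ \emph{good} if $3KR$ is contained in the $m$th ancestor of $R$. This is a deterministic substitute for the good cubes of \cite{NTV,HyLiSa}.

\begin{lemma}\label{lem:good}
Every cube $Q$ lies in a good cube $R$ of some grid $\cD^u$ with $\ell(R)\le6\ell(Q)$.
\end{lemma}

\begin{proof}
Take $\ell\in2^{\Z}$ with $3\ell(Q)<\ell\le6\ell(Q)$, and let $Q^*$ be the cube concentric with $Q$ of side $4K\ell<2^m\ell/3$. In dimension one, the endpoints of the intervals of length $r$ in the three grids form three disjoint sets with union $\frac r3\Z$. So in each coordinate, at most one shift puts an endpoint of scale $\ell$ in the closed projection of $Q$, and at most one puts an endpoint of scale $2^m\ell$ in the closed projection of $Q^*$. Choose a remaining shift in each coordinate. Then $Q$ lies in a grid cube $R$ of side $\ell$, and $3KR\subset Q^*$ lies in a grid cube of side $2^m\ell$.
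\end{proof}

\subsection{Whitney decompositions}
Let $\Omega$ be a cube or a bounded open interval, and fix one of the grids. The \emph{Whitney cubes} of $\Omega$ are the maximal grid cubes $W$ with $3KW\subset\Omega$. They partition the interior of $\Omega$, and maximality gives
\begin{equation}\label{eq:whit1}
K\ell(W)\le\dist(y,\Omega^c)\le6K\ell(W),\qquad y\in KW.
\end{equation}
Thus the cubes $W$ with $y\in KW$ have comparable sizes, and so
\begin{equation}\label{eq:whit2}
\sum_W\one_{KW}\le C_{n,K}\one_\Omega.
\end{equation}

\subsection{Dyadic testing}
Let $\tau_R\ge0$ be indexed by a dyadic grid. Let $T_\tau\nu$ be either $\sup_R\tau_R\nu(R)\one_R$ or $\sum_R\tau_R\nu(R)\one_R$, and let $T_{\tau,P}$ be the same expression with $R$ restricted to $R\subset P$. Put
\[
\fT_\tau(\sigma,\omega)=\sup_P\sigma(P)^{-1/p}\|T_{\tau,P}\sigma\|_{L^q(\omega)},
\]
where $P$ runs over the grid. For $1<p\le q<\infty$ it is known that
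\begin{equation}\label{eq:dyadic}
\fN_{T_\tau}\lesssim\fT_\tau(\sigma,\omega)\quad\text{for the supremum},\qquad
\fN_{T_\tau}\lesssim\fT_\tau(\sigma,\omega)+\fT_\tau(\omega,\sigma)\quad\text{for the sum}.
\end{equation}
By monotone convergence it is enough to know this when finitely many $\tau_R$ are nonzero, and then the weights may be replaced by step functions. The second estimate is the theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr}. The first is essentially in \cite{Saw1}. Indeed, let $f\ge0$, and let $F$ run over the principal cubes at which the $\sigma$-average $f_F$ of $f$ doubles. Then $T_\tau(f\sigma)\le2\sup_Ff_FT_{\tau,F}\sigma$, and $\sum_Ff_F^p\sigma(F)\lesssim\|f\|_{L^p(\sigma)}^p$.

\subsection{A Littlewood--Paley estimate}
Let $\phi_r=r^{-n}\one_{Q(0,r)}$, so that $\phi_r*\nu(z)=r^{-n}\nu(Q(z,r))$ for almost every $z$. Put
\[
\psi_k^{a,b}=\phi_{a2^{-k}}-\phi_{b2^{-k}}.
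\]
The next lemma is a form of the standard fact that a Besov norm does not depend on the kernel defining it. We need a version in which the measure varies with the scale.

\begin{lemma}\label{lem:LP}
Let $\nu_k$, $k\in\Z$, be finite measures, all but finitely many of them zero, and set $B(a,b)=\sum_k\|\psi_k^{a,b}*\nu_k\|_1$. Then for $a,b\in[\frac12,4]$,
\[
B(a,b)\le C_{n,\Gamma}|a-b|^{1/2}\Big(B(1,\Gamma)+\sum_k\|\nu_k-\nu_{k+1}\|\Big).
\]
\end{lemma}

\begin{proof}
Write $\psi_k=\psi^{1,\Gamma}_k$ and $g_k=\psi_k^{a,b}$. Near the origin $\widehat{\psi_0}(\xi)=c(\Gamma^2-1)\sum_i\xi_i^2+O(|\xi|^4)$ with $c>0$. So the smooth function $\widehat{\psi_0}$ has no zeros in a punctured neighbourhood of $0$. Hence there is a Schwartz function $\zeta$, with $\widehat\zeta$ compactly supported in that punctured neighbourhood, such that
\[
\sum_{j\in\Z}\widehat\zeta(2^{-j}\xi)\widehat{\psi_0}(2^{-j}\xi)=1,\qquad\xi\ne0.
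\]
Let $\zeta_j=2^{jn}\zeta(2^j\cdot)$. The function $g_0$ is supported in $Q(0,4)$, has integral zero, and satisfies $\|g_0\|_1\lesssim|a-b|$ and $\|g_0(\cdot+h)-g_0\|_1\lesssim|h|$. Using the cancellation of $g_k$ when $j\le k$, and that of $\zeta_j$ when $j>k$, we get
\[
\|g_k*\zeta_j\|_1\lesssim\min\{|a-b|,2^{-|j-k|}\}\le|a-b|^{1/2}2^{-|j-k|/2}.
\]
So $\sum_jg_k*\zeta_j*\psi_j$ converges in $L^1$, and its Fourier transform shows that it equals $g_k$. Therefore
\[
\|g_k*\nu_k\|_1\lesssim|a-b|^{1/2}\sum_j2^{-|j-k|/2}\big(\|\psi_j*\nu_j\|_1+2\|\nu_j-\nu_k\|\big).
\]
Now sum over $k$, and use $\sum_k\|\nu_{k+i}-\nu_k\|\le|i|\sum_k\|\nu_{k+1}-\nu_k\|$.
\end{proof}

\section{Enlarged testing: proof of Theorem \ref{thm:enl}}

Let $T$ be $M_\alpha$ or $I_\alpha$, and write $\fA=\fA^\alpha_{p,q}(\sigma,\omega)$ and $\fE=\fE_T(K)(\sigma,\omega)$. In each grid $\cD^u$ put $\tau_R=\ell(R)^{-s}$ if $R$ is good, and $\tau_R=0$ otherwise. Form $T_\tau$ with the supremum if $T=M_\alpha$, and with the sum if $T=I_\alpha$. By Lemma \ref{lem:good}, for $f\ge0$ the function $T(f\sigma)$ is at most a constant times the sum of the $3^n$ functions $T_\tau(f\sigma)$. For $I_\alpha$ one applies the lemma to a cube of side $2|x-y|$ containing $x$ and $y$, or to arbitrarily small cubes if $x=y$. By \eqref{eq:dyadic} and symmetry, it remains to prove $\fT_\tau(\sigma,\omega)\lesssim\fE+\fA$.

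Fix $P\in\cD^u$. There are boundedly many $R\subset P$ with $\ell(R)>2^{-m}\ell(P)$. Each contributes at most
\[
\ell(R)^{-s}\sigma(R)\omega(R)^{1/q}\le\fA\,\sigma(P)^{1/p}
\]
to $\|T_{\tau,P}\sigma\|_{L^q(\omega)}$. Every other good cube $R\subset P$ satisfies $3KR\subset P$, so it lies in a Whitney cube $W$ of $P$. Since $T_{\tau,W}\sigma\lesssim\one_WT(\one_W\sigma)$, the $q$th power of the contribution of these cubes is at most a constant times
\[
\sum_W\int_WT(\one_W\sigma)^q\,d\omega\le\fE^q\sum_W\sigma(KW)^{q/p}\lesssim\fE^q\sigma(P)^{q/p},
\]
by \eqref{eq:whit2} and $q\ge p$. This proves Theorem \ref{thm:enl}. \qed

\section{Doubling testing: proof of Theorem \ref{thm:M}}\label{sec:M}

\subsection{A counterexample}\label{sub:riesz}
We first prove part (ii). We need a singular measure whose averages change very little from one scale to the next. The use of Riesz products for this purpose goes back to Beurling and Ahlfors \cite{BeAh}, and we pair the measure with a negative power of its maximal function, as in \cite{MuWh}.

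Fix a large integer $b\ge\Gamma$, and put $\varepsilon=1/b$, $\lambda_j=b^{j^2}$ and
\[
S_k(\theta)=\prod_{j=1}^k(1+\varepsilon\cos\theta_j),\qquad\Pi_k(x)=S_k(\lambda_1x,\dots,\lambda_kx),\qquad\Pi^*=\sup_{k\ge0}\Pi_k,\qquad w=\frac1{\Pi^*}.
\]
The measures $\Pi_k\,dx$ converge weakly to a nonzero $2\pi$-periodic measure $\mu$, which is singular and has no atoms \cite[Chapter V, \S7]{Zyg}. For an interval $I$, let $k(I)$ be the least $k\ge0$ with $|I|\ge2\pi b/\lambda_{k+1}$.

\begin{lemma}\label{lem:riesz}
With absolute constants in $O(\varepsilon)$,
\begin{equation}\label{eq:r1}
\frac{\mu(I)}{|I|}=e^{O(\varepsilon)}\Pi_{k(I)}(x),\qquad x\in I,
\end{equation}
and, both for $\nu=\mu$ and for $\nu=w\,dx$,
\begin{equation}\label{eq:r2}
\frac{\nu(I')}{|I'|}=e^{O(\varepsilon)}\frac{\nu(I)}{|I|}\qquad\text{if }I\subset I'\text{ and }|I'|\le b|I|.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be $S_N$ or $1/\max_{0\le k\le N}S_k$. Let $F_j$ be the average of $F$ over $\theta_{j+1},\dots,\theta_N$, and put $f_j(x)=F_j(\lambda_1x,\dots,\lambda_jx)$. In each variable $\log F$ is $2\pi$-periodic and $2\varepsilon$-Lipschitz, and the same is then true of $\log F_j$. In particular $f_{j+1}=e^{O(\varepsilon)}f_j$.

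On an interval $J$ of length $2\pi/\lambda_{j+1}$, the first $j$ variables move by $O(b^{-j})$ in total, while the next one runs over a full period. Hence $\int_Jf_{j+1}=e^{O(\varepsilon b^{-j})}\int_Jf_j$. Since $\lambda_j$ divides $\lambda_{j+1}$, it follows that
\begin{equation}\label{eq:r3}
\int_Jf_N=e^{O(\varepsilon)}\int_Jf_k\qquad\text{if }k\le N\text{ and }|J|\text{ is a multiple of }2\pi/\lambda_{k+1}.
\end{equation}

Now let $k=k(I)\le N$. If $k\ge1$ then $|I|<2\pi b/\lambda_k$, so the first $k-1$ variables move by $O(1)$ in total on $3I$. The $k$th variable changes $F_k$ by at most a factor $e^{2\pi\varepsilon}$. Thus $f_k$ varies on $3I$ by a factor $e^{O(\varepsilon)}$, and this is trivial for $k=0$. There are intervals $J'\subset I\subset J''\subset3I$ as in \eqref{eq:r3} with $|J''|-|J'|\le\varepsilon|I|$. Consequently
\[
\frac1{|I|}\int_If_N=e^{O(\varepsilon)}f_{k(I)}(x),\qquad x\in I.
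\]
For $I'$ as in \eqref{eq:r2}, $k(I')$ is $k(I)$ or $k(I)-1$, so \eqref{eq:r2} holds for $f_N\,dx$. Let $N\to\infty$. For the first choice of $F$ we have $f_k=\Pi_k$, and for the second $f_N$ decreases to $w$.
\end{proof}

By \eqref{eq:r1} we have $\Pi^*\approx M\mu$. By periodicity and the weak type inequality for $M$,
\begin{equation}\label{eq:r4}
|\{x\in J:\Pi^*(x)>t\}|\le C_J/t,\qquad t>0,
\end{equation}
for each bounded interval $J$. In particular $w>0$ almost everywhere. Also $\int_0^{2\pi}\Pi^*\,dx=\infty$, since otherwise $\mu\le\Pi^*dx$ would be absolutely continuous.

\begin{example}\label{ex:M}
Let $D<\Gamma^n$. On $\R^n$ put
\[
d\sigma=d\mu(x_1)\,dx_2\cdots dx_n,\qquad d\omega=w(x_1)^{p-1}\,dx.
\]
By \eqref{eq:r1}, $\sigma(Q)/|Q|\lesssim\Pi^*(x_1)$ for $x\in Q$, so $\fA_p(\sigma,\omega)<\infty$. If $Q\subset P$ and $\ell(P)=\Gamma\ell(Q)$, then \eqref{eq:r2} gives $\sigma(P)=e^{O(\varepsilon)}\Gamma^n\sigma(Q)>D\sigma(Q)$, provided $b$ is large enough. Finally let $Q_0=[-\pi,3\pi)^n$. Applying \eqref{eq:r1} to centred cubes of side $2\pi b/\lambda_{k+1}$, we get $M(\one_{Q_0}\sigma)(x)\gtrsim\Pi^*(x_1)$ on $[0,2\pi)^n$. Hence
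\[
\int M(\one_{Q_0}\sigma)^p\,d\omega\gtrsim\int_0^{2\pi}\Pi^*\,dx=\infty.
\]
This proves Theorem \ref{thm:M}(ii).
\end{example}

\subsection{Selection of doubling cubes}
In the rest of the paper $K=2\Gamma+4$. Put $\gamma=\min\{2,\Gamma^n\}$, and for a cube $R$ write
\[
a_R=\sigma(3R)/|R|.
\]
The \emph{dyadic subcubes} of a cube $W$ are $W$ and the cubes obtained from it by repeated bisection.

\begin{proposition}\label{prop:stop}
There is $\eta=\eta(n,\Gamma)\in(0,\frac14)$ with the following property. For every weight $\sigma$ and every cube $W$ of side $1$, there are finite families $\cQ_k$, $k\ge0$, of $\Gamma^n$-$\Gamma$-doubling cubes of side $2^{-k}$ such that, if
\[
U_0=W,\qquad U_{k+1}=U_k\setminus\bigcup_{Q\in\cQ_k}(1-\eta)Q,
\]
and if $\cR$ consists of the dyadic subcubes $R$ of $W$ that meet $U_k$, where $\ell(R)=2^{-k}$, then
\begin{enumerate}
\item[(i)] $\displaystyle\sum_k\sum_{Q\in\cQ_k}\sigma(Q)\lesssim\sigma(KW)$;
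\item[(ii)] the function $M_\cR=\sup_{R\in\cR}a_R\one_R$ satisfies $\displaystyle\int M_\cR\,dx\lesssim\sigma(KW)$;
\item[(iii)] $\sigma(2\Gamma R)\ge\gamma\,\sigma(R)$ for every $R\in\cR$ other than $W$.
\end{enumerate}
The constants depend only on $n$ and $\Gamma$.
\end{proposition}

\begin{proof}
We assume $(1-2\eta)^n\ge\frac23$, and fix $\eta$ in Step 3. Let $L=\Gamma+1$.

\smallskip
\textbf{Step 1: The construction.} Given $U_k$, put
\[
d_k(y)=2^k\dist(y,U_k),\qquad V_k=\{d_k\le L\},
\]
with $d_k=\infty$ if $U_k$ is empty. Call a cube $Q$ of side $2^{-k}$ \emph{eligible} if
\[
Q\subset V_k,\qquad\sigma(\Gamma Q)\le\Gamma^n\sigma(Q),\qquad\sigma(Q)\le2\sigma((1-2\eta)Q).
\]
Consider each standard dyadic cube of side $2^{-k-3}$ that contains the centre of an eligible cube. Among the eligible cubes centred in it, select one whose $\sigma$-measure is at least half the supremum. The selected cubes form $\cQ_k$, and no point lies in more than $9^n$ of them. Since the sets $U_k$ decrease,
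\begin{equation}\label{eq:dk}
d_{k+1}\ge2d_k,\qquad V_{k+1}\subset V_k\subset KW.
\end{equation}

\smallskip
\textbf{Step 2: Proof of (i) and (iii).} If $y\in(1-2\eta)Q$ with $Q\in\cQ_k$, then $d_k(y)\le L$ and $d_{k+1}(y)\ge\eta$. By \eqref{eq:dk}, for a given $y$ this happens for at most $2+\log_2(L/\eta)$ values of $k$. Hence
\begin{equation}\label{eq:cost}
\sum_k\sum_{Q\in\cQ_k}\sigma(Q)\le2\sum_k\sum_{Q\in\cQ_k}\sigma((1-2\eta)Q)\le C_\eta\,\sigma(KW).
\end{equation}

Suppose that $R\in\cR$ has side $2^{-k-1}$, with $k\ge0$, and that $\sigma(2\Gamma R)<\gamma\sigma(R)$. The cube $2R$ meets $U_k$, so it lies in $V_k$, and the other two conditions for eligibility hold by the choice of $\gamma$. Thus the centre of some $Q\in\cQ_k$ is within distance less than $2^{-k-3}$ of the centre of $R$. Then $R\subset\frac34Q\subset(1-\eta)Q$, so $R$ misses $U_{k+1}$. This contradiction proves (iii).

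\smallskip
\textbf{Step 3: A Besov estimate.} Fix $N$. Let $\nu_k=\one_{V_k}\sigma$ for $0\le k\le N$, and $\nu_k=0$ otherwise. By \eqref{eq:dk},
\begin{equation}\label{eq:var}
\sum_k\|\nu_k-\nu_{k+1}\|\le2\sigma(KW).
\end{equation}
Define $B(a,b)$ as in Lemma \ref{lem:LP}. We claim that, for a suitable $\eta$ and uniformly in $N$,
\begin{equation}\label{eq:besov}
B(1,\Gamma)\lesssim\sigma(KW).
\end{equation}
Let $0\le k\le N$, and write $Q_z=Q(z,2^{-k})$. For almost every $z$,
\[
\psi_k^{1,\Gamma}*\nu_k(z)=2^{kn}\big(\nu_k(Q_z)-\Gamma^{-n}\nu_k(\Gamma Q_z)\big).
\]
This function has integral zero, so
\[
\|\psi_k^{1,\Gamma}*\nu_k\|_1\le2\int_Z2^{kn}\nu_k(Q_z)\,dz,\qquad Z=\{z:\nu_k(\Gamma Q_z)<\Gamma^n\nu_k(Q_z)\}.
\]
We divide $Z$ into three parts.

\emph{Case 1: $\Gamma Q_z\not\subset V_k$.} Then $d_k>L-\Gamma=1$ on $Q_z$. By Fubini's theorem, these $z$ contribute at most $\sigma(\{1\le d_k\le L\})$ to the integral. By \eqref{eq:dk}, the sum of these quantities over $k$ is at most $(1+\log_2L)\sigma(KW)$.

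\emph{Case 2: $\Gamma Q_z\subset V_k$ and $Q_z$ is eligible.} By the selection rule, these $z$ contribute at most $2\sum_{Q\in\cQ_k}\sigma(Q)$. The sum over $k$ is controlled by \eqref{eq:cost}.

\emph{Case 3: $\Gamma Q_z\subset V_k$ and $Q_z$ is not eligible.} Here $\nu_k=\sigma$ on $\Gamma Q_z$, so $Q_z$ is $\Gamma^n$-$\Gamma$-doubling for $\sigma$. It must be the third condition that fails, that is, $\sigma(Q_z)>2\sigma((1-2\eta)Q_z)$. Since $(1-2\eta)^{-n}\le\frac32$, for almost every such $z$ we have
\[
\psi_k^{1,1-2\eta}*\nu_k(z)=2^{kn}\big(\sigma(Q_z)-(1-2\eta)^{-n}\sigma((1-2\eta)Q_z)\big)\ge\tfrac14\,2^{kn}\nu_k(Q_z).
\]
So these $z$ contribute at most $4\|\psi_k^{1,1-2\eta}*\nu_k\|_1$.

Adding the three cases, and using Lemma \ref{lem:LP} and \eqref{eq:var}, we obtain
\[
B(1,\Gamma)\le C_\eta\,\sigma(KW)+8B(1,1-2\eta)\le C'_\eta\,\sigma(KW)+C\eta^{1/2}B(1,\Gamma),
\]
where $C$ depends only on $n$ and $\Gamma$. Fix $\eta$ with $C\eta^{1/2}\le\frac12$. As $B(1,\Gamma)$ is finite, \eqref{eq:besov} follows.

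\smallskip
\textbf{Step 4: Proof of (ii).} Let $\Phi_k=\phi_{4\cdot2^{-k}}$. Then
\[
\Phi_k*\nu_k-\Phi_{k+1}*\nu_{k+1}=\psi^{4,2}_k*\nu_k+\Phi_{k+1}*(\nu_k-\nu_{k+1}).
\]
Telescoping, and applying Lemma \ref{lem:LP}, \eqref{eq:var} and \eqref{eq:besov}, gives
\[
\Big\|\sup_k\Phi_k*\nu_k\Big\|_1\le B(4,2)+\sum_k\|\nu_k-\nu_{k+1}\|\lesssim\sigma(KW).
\]
If $R\in\cR$ has side $2^{-k}$ with $k\le N$, then $3R\subset V_k$, and so $a_R\le4^n\Phi_k*\nu_k$ almost everywhere on $R$. Letting $N\to\infty$ proves (ii).
\end{proof}

We record how the proposition is used. Put $\cQ=\bigcup_k\cQ_k$, and for $x\in W$ let $k(x)=\sup\{k:x\in U_k\}$. Every dyadic subcube of $W$ that contains $x$ and has side at least $2^{-k(x)}$ belongs to $\cR$. If $k(x)<\infty$, there is a cube $Q_x\in\cQ_{k(x)}$ with $x\in(1-\eta)Q_x$, and therefore
\begin{equation}\label{eq:deep}
\dist(x,Q_x^c)\ge\eta2^{-k(x)-1}.
\end{equation}

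\subsection{Conclusion of the proof}
It suffices to treat $D=\Gamma^n$. Write $\fT=\fT^D_M(\Gamma)(\sigma,\omega)$. By Theorem \ref{thm:enl}, we must show that
\begin{equation}\label{eq:goalM}
\int_WM(\one_W\sigma)^p\,d\omega\lesssim(\fT^p+\fA_p^p)\,\sigma(KW),\qquad W\in\cP^n.
\end{equation}
After a dilation by a power of $2$ we may assume $\ell(W)=1$, and we apply Proposition \ref{prop:stop}.

Let $x\in W$, and let $P$ be a cube containing $x$. If $\ell(P)\le\eta2^{-k(x)-1}$, then $P\subset Q_x$ by \eqref{eq:deep}. Otherwise let $j$ be the largest integer in $[0,k(x)]$ with $2^{-j}\ge\min\{\ell(P),1\}$, and let $R\in\cR$ be the cube of side $2^{-j}$ containing $x$. Then $P\cap W\subset3R$ and $\ell(R)\le2\eta^{-1}\ell(P)$. Hence
\[
M(\one_W\sigma)\lesssim M_\cR+\sup_{Q\in\cQ}\one_QM(\one_Q\sigma)\qquad\text{on }W.
\]
By Proposition \ref{prop:stop}(i), the last term contributes at most $\fT^p\sum_{Q\in\cQ}\sigma(Q)\lesssim\fT^p\sigma(KW)$ to \eqref{eq:goalM}.

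The set $\{M_\cR>t\}$ is a disjoint union of cubes $R$ with $a_R>t$. Each of them satisfies $\omega(R)\lesssim\fA_p^pa_R^{1-p}|R|\le\fA_p^pt^{1-p}|R|$. Therefore
\[
\int M_\cR^p\,d\omega=p\int_0^\infty t^{p-1}\omega(\{M_\cR>t\})\,dt\lesssim\fA_p^p\int_0^\infty|\{M_\cR>t\}|\,dt\lesssim\fA_p^p\,\sigma(KW),
\]
by Proposition \ref{prop:stop}(ii). This proves \eqref{eq:goalM}, and with it Theorem \ref{thm:M}. \qed

\section{Proof of Theorem \ref{thm:H}}

\subsection{A counterexample}
Nazarov's remodeling method produces weights with doubling constant close to $2$ for which the Muckenhoupt condition does not control the Hilbert transform; see Kakaroumpas and Treil \cite{KaTr}. The measures of Subsection \ref{sub:riesz} give a short route to what we need.

\begin{example}
Let $D<\Gamma$, $\sigma=\mu$ and $d\omega=w\,dx$. If $b$ is large, then by \eqref{eq:r2} neither measure has a $D$-$\Gamma$-doubling interval. Moreover, for $\nu=\sigma$ and $\nu=\omega$ we have $\nu(2^jI)\le3^j\nu(I)$, and so
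\[
\int_{I^c}\frac{d\nu(x)}{(x-c_I)^2}\lesssim\frac{\nu(I)}{|I|^2}.
\]
Since $\sigma(I)\omega(I)\lesssim|I|^2$ by Example \ref{ex:M}, it follows that $\cA(\sigma,\omega)<\infty$.

Let $\mu_0=\one_{[0,2\pi)}\mu$, and let $h=\lim_{\delta\to0}H_\delta\mu_0$, which exists Lebesgue almost everywhere. Boole's equality holds for all finite positive singular measures \cite{HrVi} (see also \cite[(1.5)]{PoSiZi}), and gives
\[
|\{|h|\ge t\}|=2\|\mu_0\|/t,\qquad t>0.
\]
For large $t$ this set lies in $[-1,2\pi+1]$. By \eqref{eq:r4}, if $\Lambda$ is a large constant, then $\Pi^*\le\Lambda t$ on at least half of it. Hence $\omega(\{|h|\ge t\})\ge\|\mu_0\|/(\Lambda t^2)$ for large $t$, and $h\notin L^2(\omega)$. By Fatou's lemma, $\fN_H(\sigma,\omega)=\infty$. This proves Theorem \ref{thm:H}(ii).
\end{example}

\subsection{Enlarged testing}
We turn to part (i), with $D=\Gamma$. Write $\cA=\cA(\sigma,\omega)$ and $\fT=\fT_H^D(\Gamma)(\sigma,\omega)$. The definition of $\cA$ gives
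\begin{equation}\label{eq:hole}
\omega(I)\sigma(J\setminus I)\le\cA^2|J|^2\qquad\text{for intervals }I\subset J.
\end{equation}

\begin{lemma}\label{lem:Hloc}
For $W\in\cP^1$ and $\delta>0$,
\[
\int_W|H_\delta(\one_{3W}\sigma)|^2\,d\omega\lesssim(\fT^2+\cA^2)\,\sigma(KW).
\]
\end{lemma}

\begin{proof}
We may assume $|W|=1$. If $\sigma(2\Gamma W)<\gamma\sigma(W)$, then $2W$ is $\Gamma$-$\Gamma$-doubling. On $W$ we have
\[
|H_\delta(\one_{3W}\sigma)|\le|H_\delta(\one_{2W}\sigma)|+2\sigma(3W\setminus W),
\]
and the lemma follows by testing on $2W$ and using \eqref{eq:hole}.

Otherwise, apply Proposition \ref{prop:stop}. Its part (iii) now holds for every $R\in\cR$, including $W$. Hence $\sigma(3R)\lesssim\sigma(KR\setminus R)$, and \eqref{eq:hole} yields
\begin{equation}\label{eq:A2tree}
a_R\,\omega(R)\lesssim\cA^2|R|,\qquad R\in\cR.
\end{equation}

Next we run Lerner's sparse domination argument \cite{Ler}, in a form that holds at every point. For dyadic subintervals $R\subset S$ of $W$, put
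\[
\beta(S,R)=a_R+\sup_{x\in R}|H_\delta(\one_{3S\setminus3R}\sigma)(x)|.
\]
Let $\nu=\one_{3S}\sigma$, $t=\max\{\delta,|R|\}$ and $x,\xi\in R$. Then
\[
|H_\delta(\one_{3S\setminus3R}\sigma)(x)-H_t\nu(x)|\le a_R\le3M\nu(\xi),\qquad|H_t\nu(x)-H_t\nu(\xi)|\lesssim M\nu(\xi).
\]
So $\beta(S,R)\lesssim H_*\nu+M\nu$ on $R$, where $H_*\nu=\sup_{t>0}|H_t\nu|$. Both $H_*$ and $M$ map finite measures to weak $L^1(dx)$, and $\|\nu\|=a_S|S|$. Thus there is an absolute constant $C_0\ge1$ such that the maximal $R\subset S$ with $\beta(S,R)>C_0a_S$ have total length at most $|S|/2$. Call these the stopping children of $S$. If $R$ is one of them and $\widehat R$ is its dyadic parent, then
\[
\beta(S,R)\le\beta(S,\widehat R)+4a_{\widehat R}\le5C_0a_S.
\]
Let $\cS$ consist of $W$, its stopping children, their stopping children, and so on. Telescoping along the members of $\cS$ that contain a given dyadic subinterval $R$, we get
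\begin{equation}\label{eq:sparse}
\beta(W,R)\lesssim\sum_{S\in\cS,\ S\supset R}a_S.
\end{equation}
If $R\in\cR$, then every $S$ in this sum belongs to $\cR$.

Let $x\in W$. If $k(x)=\infty$, take $R\in\cR$ containing $x$ with $2|R|\le\delta$, so that $H_\delta(\one_{3R}\sigma)(x)=0$. If $k(x)<\infty$, take the $R\in\cR$ of length $2^{-k(x)}$ containing $x$. Then $Q_x\subset3R$, and \eqref{eq:deep} gives $|H_\delta(\one_{3R\setminus Q_x}\sigma)(x)|\le2\eta^{-1}a_R$. In both cases \eqref{eq:sparse} shows that
\[
|H_\delta(\one_{3W}\sigma)(x)|\lesssim\sum_{S\in\cS\cap\cR}a_S\one_S(x)+\sup_{Q\in\cQ}\one_Q(x)|H_\delta(\one_Q\sigma)(x)|.
\]
By Proposition \ref{prop:stop}(i), the square of the $L^2(\omega)$ norm of the last term is at most a constant times $\fT^2\sigma(KW)$.

Each $S\in\cS$ has a subset of measure at least $|S|/2$ that is not covered by its stopping children, and these subsets are disjoint. With all sums over $\cS\cap\cR$, it follows from \eqref{eq:A2tree} that
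\[
\int\Big(\sum_Sa_S\one_S\Big)^2d\omega\le2\sum_Sa_S\sum_{S'\subset S}a_{S'}\omega(S')\lesssim\cA^2\sum_Sa_S|S|\le2\cA^2\int M_\cR\,dx.
\]
Proposition \ref{prop:stop}(ii) completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
We use the theorem of \cite{LaSaShUr,Lac} in the form given by Hyt\"onen \cite[Theorem 1.1 and Section 2.4]{Hyt}. It states that, for arbitrary weights, $\fN_H(\sigma,\omega)$ is comparable to the sum of $\cA$ and the two testing constants taken over all intervals $[a,b)$ and all $\delta>0$. By symmetry, it is therefore enough to prove
\begin{equation}\label{eq:goalH}
\int_I|H_\delta(\one_I\sigma)|^2\,d\omega\lesssim(\fT^2+\cA^2)\,\sigma(I),\qquad I=[a,b).
\end{equation}

Let $W$ run over the Whitney intervals of $(a,b)$, and put $\rho(x)=\dist(x,\{a,b\})$. By \eqref{eq:whit1}, for every $x\in I$, including $x=a$,
\[
|H_\delta(\one_I\sigma)(x)|\le\sum_W\one_W(x)|H_\delta(\one_{3W}\sigma)(x)|+G(x),\qquad G(x)=\int_{\{y\in I:\,|x-y|>\rho(x)/(6K)\}}\frac{d\sigma(y)}{|x-y|}.
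\]
The sum over $W$ satisfies the bound \eqref{eq:goalH}, by Lemma \ref{lem:Hloc} and \eqref{eq:whit2}.

To estimate $G$, replace $\sigma$ by $\one_I\sigma$, which does not increase $\cA$. The two halves of $I$ are handled in the same way, so we take $a=0$ and consider only those $x$ with $\rho(x)=x$. In the integral defining $G(x)$ we then have $y\ne x$ and $|x-y|\gtrsim\max\{x,y\}$. Hence
\[
G(x)\lesssim\frac{\sigma([0,x))}{x}+\int_{(x,\infty)}\frac{d\sigma(y)}y,
\]
where the first term is absent if $x=0$. These are Hardy operators, and we estimate them by expanding the squares. For the first,
\[
\int_{(0,\infty)}\frac{\sigma([0,x))^2}{x^2}\,d\omega(x)\le2\int\sigma([0,y])\int_{(y,\infty)}\frac{d\omega(x)}{x^2}\,d\sigma(y)\le2\cA^2\sigma(I).
\]
The last step uses the definition of $\cA$ for the interval $[0,y]$, and its limit as $y\downarrow0$.

For the second, note that two points $x<y$ of $[0,2r)$ lie in the left and right halves of some dyadic subinterval $J$ of $[0,2r)$. So \eqref{eq:hole} gives
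\[
(\omega\times\sigma)(\{(x,y):0\le x<y\le r\})\le\cA^2\sum_J|J|^2=8\cA^2r^2.
\]
Splitting $(0,r]$ into the intervals $(2^{-j-1}r,2^{-j}r]$, we deduce that $\int_{(0,r]}y^{-1}\omega([0,y))\,d\sigma(y)\lesssim\cA^2r$. Therefore
\[
\int_{[0,\infty)}\Big(\int_{(x,\infty)}\frac{d\sigma(y)}y\Big)^2d\omega(x)\le2\int_{(0,\infty)}\frac1r\int_{(0,r]}\frac{\omega([0,y))}y\,d\sigma(y)\,d\sigma(r)\lesssim\cA^2\sigma(I).
\]
This proves \eqref{eq:goalH}, and with it Theorem \ref{thm:H}. \qed

\section{Proof of Theorem \ref{thm:frac}}

\subsection{Counterexamples}
We begin with part (iii), so $p=q$. In the next three examples the Muckenhoupt constant is finite and the operator is unbounded. All the relevant restricted testing constants vanish, because no cube of positive measure is doubling.

\begin{example}
Let $\alpha$ be an integer and $D<\Gamma^s$. Take the weights of Example \ref{ex:M} in dimension $s$, and place them on the subspace $\R^s\times\{0\}$ of $\R^n$. On this subspace $M_\alpha$ acts as the $s$-dimensional maximal function, and $\fA^\alpha_{p,p}$ equals the $s$-dimensional constant $\fA_p$. Every cube with $\sigma(Q)>0$ satisfies $\sigma(\Gamma Q)>D\sigma(Q)$. So (i) fails.
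\end{example}

\begin{example}
Let $\alpha\ge1$ be an integer and $D\le\Gamma^s$. On $\R^s\times\R^\alpha$ put $\sigma=\omega=dx'\times\nu$, where $\nu=\delta_0+e^{-|x''|^2}dx''$. Since $\nu$ is finite, $\fA^\alpha_{p,p}<\infty$. Since $\nu$ has full support, $\sigma(\Gamma Q)>\Gamma^s\sigma(Q)$ for every cube. But $I_\alpha(\one_Q\sigma)=\infty$ at all points of $\R^s\times\{0\}$ interior to $Q$. So (ii) fails.
\end{example}

\begin{example}
Let $0<\alpha<n$. Let $\sigma=\omega$ be a nonzero measure with $\sigma(Q(x,r))\approx r^s$ for all $r>0$ and all $x$ in its support, such as the natural measure on an unbounded self-similar Cantor set of dimension $s$. As noted in \cite{SaUr}, the Muckenhoupt constant is finite and $I_\alpha$ is unbounded. Indeed, $I_\alpha(\one_Q\sigma)=\infty$ at all points of the support interior to $Q$. If $Q$ contains a point $x$ of the support, then $\Gamma Q\supset Q(x,(\Gamma-1)\ell(Q))$, and so $\sigma(\Gamma Q)\ge c_{n,\alpha}(\Gamma-1)^s\sigma(Q)$. So (ii) fails for $D<c_{n,\alpha}(\Gamma-1)^s$.
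\end{example}

\subsection{A covering lemma}
Because the side lengths now form a geometric progression of ratio $\Gamma$, there is an elementary substitute for Proposition \ref{prop:stop} that works for every $D>1$. It is a variant of the Calder\'on--Zygmund decomposition for nondoubling measures; compare Tolsa \cite{Tol}. We set $Q(x,0)=\emptyset$.

\begin{lemma}\label{lem:cover}
Let $D=\Gamma^t$ with $t>0$, and let $W$ be a cube of side $\ell$. There are a countable family $\cQ$ of $D$-$\Gamma$-doubling cubes with side lengths in $\Gamma^{\Z}$, and numbers $r(x)\ge0$ for $x\in W$, such that
\begin{enumerate}
\item[(i)] $\sum_{Q\in\cQ}\sigma(Q)\lesssim\sigma(KW)$;
\item[(ii)] if $r(x)>0$, then $Q(x,r(x))$ is contained in a cube of $\cQ$;
\item[(iii)] $\sigma(Q(x,r))\lesssim(r/\ell)^t\sigma(KW)$ whenever $r(x)<r\le2\ell$.
\end{enumerate}
The constants depend only on $\Gamma$ and $D$.
\end{lemma}

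\begin{proof}
Choose $\ell_0\in\Gamma^{\Z}$ with $2\ell\le\ell_0<2\Gamma\ell$, and the least integer $m$ with $\Gamma^m\ge3$. Put $\lambda=D^m\sigma(KW)$. For $x\in W$ and $i\ge0$ let
\[
Q_i=Q(x,\Gamma^{-i}\ell_0)\subset KW,\qquad\theta_i=D^i\sigma(Q_i).
\]
For $i\ge1$, the cube $Q_i$ is $D$-$\Gamma$-doubling exactly when $\theta_{i-1}\le\theta_i$. If $\theta_i\le\lambda$ for all $i$, set $r(x)=0$. Then (iii) holds at $x$.

Otherwise let $j$ be the first index with $\theta_j>\lambda$. Then $j>m$, and $\theta_i>D^{-m}\lambda\ge\theta_0$ for $j-m\le i\le j$. So there is a largest $k\in[1,j-m]$ with $\theta_{k-1}\le\theta_k$. The sequence $\theta_i$ decreases on $[k,j-m]$, and hence $\theta_i>D^{-m}\lambda$ for all $k\le i\le j$. In particular,
\[
\sigma(Q_k)\le D^{-k}\lambda<D^{m-k}\theta_{k+m}=D^{2m}\sigma(Q_{k+m}).
\]
Set $r(x)=\ell(Q_{k+m})$ and $P_x=Q_{k+m}$. Since $k+m\le j$, (iii) holds at $x$. Moreover $\Gamma^mP_x=Q_k$ is doubling, and $\sigma(\Gamma^mP_x)\le D^{2m}\sigma(P_x)$.

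Now choose a maximal disjoint subfamily $\{P_{x_i}\}$ of the cubes $P_x$, working through the sizes from the largest down. Every $P_x$ meets some $P_{x_i}$ that is at least as large, and so $P_x\subset3P_{x_i}\subset\Gamma^mP_{x_i}$. The family $\cQ=\{\Gamma^mP_{x_i}\}$ thus satisfies (ii), and its total mass is at most $D^{2m}\sigma(KW)$.
\end{proof}

\subsection{Conclusion of the proof}
Let $T$ be $M_\alpha$ or $I_\alpha$, and write $\fA=\fA_{p,q}^\alpha(\sigma,\omega)$ and $\fT=\widetilde\fT_T^D(\Gamma)(\sigma,\omega)$. The hypotheses on $D$, and the constant $\fA$, are unchanged when $(\sigma,\omega,p,q)$ is replaced by $(\omega,\sigma,q',p')$. By Theorem \ref{thm:enl}, it therefore suffices to prove $\fE_T(K)(\sigma,\omega)\lesssim\fT+\fA$.

Apply Lemma \ref{lem:cover} to $W\in\cP^n$. For $x\in W$ and $k\ge0$ put
\[
h_k(x)=(2^{-k}\ell)^{-s}\sigma(Q(x,2^{1-k}\ell))\quad\text{if }2^{1-k}\ell>r(x),\qquad h_k(x)=0\quad\text{otherwise}.
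\]
We have $W\subset Q(x,2\ell)$, and $\sigma(\{x\})=0$ if $r(x)=0$. Splitting $W$ into its parts inside and outside $Q(x,r(x))$, we obtain
\[
T(\one_W\sigma)(x)\lesssim\sup_{Q\in\cQ}\one_Q(x)T(\one_Q\sigma)(x)+h(x),\qquad x\in W,
\]
where $h=\sup_kh_k$ for $M_\alpha$, and $h=\sum_kh_k$ for $I_\alpha$. The $L^q(\omega)$ norm of the first term is at most
\[
\fT\Big(\sum_{Q\in\cQ}\sigma(Q)^{q/p}\Big)^{1/q}\lesssim\fT\,\sigma(KW)^{1/p}.
\]
It remains to bound $h$ by a measurable function of $L^q(W,\omega)$ norm at most $C\fA\,\sigma(KW)^{1/p}$.

\emph{Case $p=q$.} Lemma \ref{lem:cover}(iii) gives $h_k\lesssim2^{-k(t-s)}\ell^{-s}\sigma(KW)$. We have $t\ge s$ for $M_\alpha$ and $t>s$ for $I_\alpha$. In both cases $h\lesssim\ell^{-s}\sigma(KW)$, and
\[
\ell^{-s}\sigma(KW)\,\omega(W)^{1/q}\lesssim\fA\,\sigma(KW)^{1/p}.
\]

\emph{Case $p<q$.} Here any rate of decay is enough, as in the theory of reverse doubling weights \cite{SaWh}. Put $\kappa=\frac1p-\frac1q>0$, so that $1-\kappa=\frac1{p'}+\frac1q$. Let $R$ run over the dyadic subcubes of $W$ of side $2^{-k}\ell$. For $x\in R$ we have $Q(x,2^{1-k}\ell)\subset3R$, so Lemma \ref{lem:cover}(iii) gives
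\[
h_k\lesssim\big(2^{-kt}\sigma(KW)\big)^\kappa\sum_R\ell(R)^{-s}\sigma(3R)^{1-\kappa}\one_R.
\]
Since $\ell(R)^{-s}\sigma(3R)^{1/p'}\omega(R)^{1/q}\lesssim\fA$, the $L^q(\omega)$ norm of the right side is at most a constant times
\[
\big(2^{-kt}\sigma(KW)\big)^\kappa\,\fA\Big(\sum_R\sigma(3R)\Big)^{1/q}\lesssim2^{-kt\kappa}\,\fA\,\sigma(KW)^{1/p}.
\]
This is summable in $k$ for every $t>0$, and Theorem \ref{thm:frac} is proved. \qed

\end{document}
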